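# Discrete φ⁴ models free of the Peierls-Nabarro barrier: All cubic lattices with a discretized first integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discretized first integral (DFI) approach of Phys. Rev. E **74**, 046609 (2006) produces lattices whose static solutions follow from a two-point map with a free integration constant. We determine all nearest-neighbor cubic φ⁴ lattices with spacing-independent coefficients that have this property, allowing the DFI to be a rational function of any degree. The list consists of three continuous families and five isolated models. Two of the families are the known ones. The other entries have polynomial DFIs of degree six or eight. A lattice outside the list can have a DFI for at most countably many values of the spacing. We also show that, for small spacing, the added models support a continuous family of spectrally stable kinks.

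## I. INTRODUCTION AND SETUP

A generic discretization of a Klein-Gordon field pins its static solutions to special positions on the lattice. Discretizations free of this Peierls-Nabarro barrier (PNb) were constructed by Speight and Ward from the Bogomol'nyi argument [1], and by Kevrekidis from momentum conservation [2]. Barashenkov, Oxtoby and Pelinovsky obtained three families of cubic φ⁴ lattices with freely placed kinks, and asked for all such lattices [3].

The DFI approach [4,5] demands more than a family of kinks. The three-point static problem must have a two-point first integral, so that its solutions are labeled by an integration constant and a position. Dmitriev, Kevrekidis, Yoshikawa and Frantzeskakis built lattices of this kind and described the static solutions of two of them [5]. A further cubic example appeared in Ref. [6].

Khare, Dmitriev and Saxena then studied the general cubic lattice [7]; see also the review [8]. They recorded two families with a DFI. One conserves momentum and has a quartic DFI. The other reduces to a Quispel-Roberts-Thompson (QRT) map [9]. To our knowledge, it has remained open which other cubic lattices have a DFI. Suris's classification of integrable standard-type maps [10] does not apply, since the static problem is in general multivalued.

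The setting is the lattice of Ref. [7], which we write as $h^2\ddot\phi_n=F(\phi_{n-1},\phi_n,\phi_{n+1})$ with

$$
\begin{aligned}F(x,y,z)={}&x+z+ay+c_1y^3+c_2y^2(x+z)+c_3y(x^2+z^2)\\&+c_4xyz+c_5xz(x+z)+c_6(x^3+z^3).\end{aligned}\tag{1}
$$

Here $h$ is the spacing, $\lambda=\pm1$, $\Lambda=\lambda h^2$ and $a=\Lambda-2$. The cubic coefficients are $c_j=-h^2A_j$ for $j=1,4$, and $c_j=-h^2A_j/2$ otherwise. The $A_j$ are real and independent of $h$, and

$$A_1+\dots+A_6=\lambda .\tag{2}$$

The continuum limit is $\phi_{tt}=\phi_{xx}+\lambda(\phi-\phi^3)$.

By a DFI we mean a nonconstant rational function $U$ such that

$$U(x,y)=U(y,z)\quad\text{on the surface } F(x,y,z)=0.\tag{3}$$

No bound is placed on its degree.

The paper is arranged as follows. Section II describes two mechanisms that produce a DFI. Section III lists the resulting φ⁴ models and states the classification, and Section IV proves that the list is complete. Sections V and VI treat static solutions and kink stability. Section VII concludes.

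## II. PNb-FREE KLEIN-GORDON LATTICES

### A. Discretized first integral

We call a lattice *type I* or *type II* if, for some polynomial $P$ or $T$,

$$F=\frac{P(z,y)-P(x,y)}{z-x}\qquad\text{or}\qquad F=T(x,y)+T(z,y).\tag{4}$$

On $F=0$, the quantity $P$ or $T^2$ has the same value at $(x,y)$ and at $(z,y)$. Therefore any nonconstant polynomial in $y$ and $P$, or in $y$ and $T^2$, is a DFI if it is symmetric in $x$ and $y$. The momentum-conserving lattices of Refs. [2,5] are the case in which $P$ itself can be chosen symmetric.

The lattice (1) is of type I when $c_5=c_6$ and $c_4=c_3$, with

$$P=c_6x^4+c_3x^3y+c_2x^2y^2+c_1xy^3+x^2+axy.\tag{5}$$

It is of type II when $c_4=c_5=0$, with $d=c_1/2$, $b=a/2$ and

$$T=c_6x^3+c_3x^2y+c_2xy^2+dy^3+x+by.\tag{6}$$

### B. Lattices from a factorization

Suppose that a polynomial $W$ satisfies $W(x)-W(y)=4AB$, where $A(x,y)$ is antisymmetric and $B(x,y)$ is symmetric. Then

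$$U=(A+B)^2+W(y)\tag{7}$$

is symmetric. It is thus a DFI for both lattices (4) built from $A+B$.

The choice $A\propto x-y$ in type II gives the classical energy-conserving difference scheme for Newton's equation [11]. Other choices come from the known factorizations of differences of Chebyshev polynomials [12].

## III. PNb-FREE DISCRETE φ⁴ MODELS

**Table I.** Values of $A_j/\lambda$. The parameters $\theta,\theta_1,\theta_2$ are arbitrary.

| Model | $A_1$ | $A_2$ | $A_3$ | $A_4$ | $A_5$ | $A_6$ | DFI |
|---|---|---|---|---|---|---|---|
| 1 | $\theta_1$ | $1-4\theta_1-2\theta_2$ | $2\theta_1$ | $\theta_1$ | $\theta_2$ | $\theta_2$ | degree 4 |
| 2 | 0 | $1-\theta$ | 0 | $\theta$ | 0 | 0 | rational |
| 3 | 0 | $\theta$ | $2/3-2\theta$ | $1/3-\theta$ | $\theta$ | $\theta$ | degree 6 |
| 4 | −1/6 | 0 | 1/3 | 1/6 | 1/3 | 1/3 | degree 8 |
| 5 | 1/2 | 0 | −1 | −1/2 | 1 | 1 | degree 8 |
| 6 | 1/4 | 1/4 | 1/4 | 0 | 0 | 1/4 | degree 6 |
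| 7 | 0 | 1/3 | 1/3 | 0 | 0 | 1/3 | degree 8 |
| 8 | 0 | 1 | −1 | 0 | 0 | 1 | degree 8 |

**Theorem.**

*(a) Every lattice in Table I has a DFI for all $h$ with $\Lambda\ne2$.*

*(b) A lattice (1), (2) that is not in Table I has no DFI when $h^2$ is transcendental over $\mathbb Q(A_1,\dots,A_6)$. In particular, it has a DFI for at most countably many $h$.*

Models 1 and 2 are the two known families [7]. Models 6 and 8 belong to the second family of Ref. [3], at $\alpha=\beta=1/4$ and $1/2$ in its notation, where only a map for the kink was given. Model 3 with $\theta\neq1/3$ and models 4, 5 and 7 lie outside the families of Ref. [3].

The Hamiltonian lattices are those with $A_4=A_5=0$ and $A_2=3A_6$ [7]. None of them is in Table I, so part (b) applies to all of them. The energy-conserving model studied in Ref. [5] escapes this conclusion because its force is not polynomial.

We prove part (a) by writing down the DFIs.

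**Model 1.** Here $c_1=c_3$, and $U=P(x,y)+P(y,0)$.

**Model 2.** With $\mu=c_4/a$,

$$U=\frac{x^2+axy+y^2+(c_2-\mu)x^2y^2}{(1-\mu x^2)(1-\mu y^2)} .$$

The numerator of $U(z,y)-U(x,y)$ is $(z-x)F$.

**Model 3.** This is of type I with $c_1=0$ and $c_2=c_6$. With $\mu=c_3/a$,

$$
\begin{aligned}U&=(1+\mu y^2)P(x,y)+P(y,0)\\&=x^2+axy+y^2+c_6(x^4+x^2y^2+y^4)+c_3xy(x^2+y^2)\\&\quad+\mu x^2y^2(1+c_6x^2+c_3xy+c_6y^2).\end{aligned}\tag{8}
$$

**Models 4 and 5.** These are of type I with $c_2=0$ and $c_3=-c_1=\epsilon c_6$, where $\epsilon=\pm1$. Put

$$E_\pm=x^2\pm\epsilon xy+y^2+\rho,\qquad \rho=(1+\epsilon a)/c_6 .$$

Then $(x^2-y^2)E_+E_-=(x^3+\rho x)^2-(y^3+\rho y)^2$. The polynomial $\hat P=c_6(x^2-y^2)E_+-\epsilon aE_-$ differs from $P$ by a function of $y$ alone. Equation (7) gives

$$U=\hat P^2-4\epsilon ac_6\,(y^3+\rho y)^2.\tag{9}$$

**Model 6.** This is of type II with $T=(1-\Lambda/4)(x-y)+(\Lambda/8)(x+y)(2-x^2-y^2)$. Equation (7) gives

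$$U=T^2-\tfrac{\Lambda}{2}\left(1-\tfrac{\Lambda}{4}\right)(1-y^2)^2 .\tag{10}$$

Up to a rescaling, this is the conserved energy of the scheme of Ref. [11].

**Models 7 and 8.** These are of type II with $T=xS+by$, where $S=1+c_6(x^2+\epsilon xy+y^2)$ and $\epsilon=\pm1$. With $\mu=\epsilon c_6/b$,

$$
\begin{aligned}U&=(1+\mu y^2)(T^2-b^2y^2)+T(y,0)^2\\&=(x^2+y^2+\mu x^2y^2)S^2+2xy(b-c_6xy)S+c_6^2x^2y^2(x+\epsilon y)^2 .\end{aligned}\tag{11}
$$

The second expressions in Eqs. (8) and (11) display the required symmetry. This proves part (a).

The exceptional spacings allowed by part (b) do occur. For $\epsilon=\pm\sqrt2$ one has

$$(x^2-y^2)E_+E_-(x^2+y^2+2\rho)=W(x)-W(y),\qquad W(y)=y^2(y^2+\rho)^2(y^2+2\rho).$$

Put $N=6-(5+\epsilon)\Lambda$, $\rho=N/\Lambda$ and $g=-\epsilon a/(4\rho)$. Apply Eq. (7) with $A=(1/\rho-3g)(x^2-y^2)E_+$ and $B=g(x^2+y^2+2\rho)E_-$. The result is a type I lattice with a DFI of degree eight and

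$$\frac N\lambda\,(A_1,A_2,A_4,A_6)=\big(\epsilon-2+\Lambda,\ \epsilon(\Lambda-2),\ 4-\epsilon-2\Lambda,\ 2\epsilon-2-\epsilon\Lambda\big).$$

For each fixed small $h$, these coefficients satisfy Eq. (2) and are not in Table I.

## IV. COMPLETENESS OF THE LIST

Let $K_0\subset\mathbb C$ be the algebraic closure of $\mathbb Q(A_1,\dots,A_6)$. We assume that $h^2$ is transcendental over $K_0$ and that a DFI exists, and we show that the lattice is in Table I.

### A. Normalization

After rescaling $\phi$ by $h$, the $c_j$ are real numbers in $K_0$, while $a$ is transcendental. By Eq. (2), the cubic part $Q$ of $F$ satisfies $Q(1,1,1)\neq0$.

A further rescaling brings the linear part of $F$ to $s(x+z)+ty$, with $t/s=a$. The last two terms of $P$ then become $sx^2+txy$. Those of $T$ become $sx+by$, with $b=t/2$. We use this freedom to fix $t$ or $s+b$ at a nonzero value in $K_0$, and in that case $s$ is transcendental. Otherwise $s=1$.

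The polynomial $F$ is irreducible. Indeed, a reducible odd cubic has a linear factor through the origin, which here must be $x+z+ay$. Then $Q(x,y,-x-ay)$ would vanish for a transcendental $a$, forcing $Q=0$.

If $U(x,y)$ is a DFI, so are $U(y,x)$ and $U(-x,-y)$. Passing to a sum or a product, we may assume that $U$ is symmetric and even. Equation (3) then reads $U(x,y)=U(z,y)$. We denote by $\nu\ge1$ the degree of $U$ in $x$.

The *staggering* transformation $\phi_n\to(-1)^n\phi_n$ reverses the signs of $a,c_1,c_3,c_4$ and preserves the existence of a DFI. We apply it only to statements whose proofs do not use $Q(1,1,1)\ne0$.

### B. Lattices where $z$ can stay finite as $x\to\infty$

**Case $c_6=0$, $c_5\ne0$.** Fix a generic $y\in K_0$, and regard $F=0$ as a plane cubic in $(x,z)$. Rescale $x$ and $z$ by $a^{1/3}$ and let $a\to\infty$. The curve reduces to the smooth cubic $c_5xz(x+z)+y=0$, so it is an elliptic curve with good reduction.

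Consider the map $(x,z)\mapsto(z,x')$, where $x'$ is the second root of $F(\cdot,y,z)=0$. It is a product of two involutions with fixed points, hence a translation. It preserves $U(x,y)$, so its order is finite.

Its reduction $(x,z)\mapsto(z,-x-z)$ has order three. In residue characteristic zero, reduction is injective on torsion points [13]. The map itself therefore has order three.

Starting from $(\infty,\infty)$, it generates the sequence $\infty,\infty,z_0,\dots$, where $z_0=-c_3y/c_5$. The next term is $\infty$ only if $1+c_2y^2+c_4yz_0+c_5z_0^2=0$. This fails for generic $y$, so the case is excluded.

**Case $c_3=c_5=c_6=0$, $c_4\neq0$.** If $c_1=0$ we have model 2, so let $c_1\ne0$. Then

$$c_4yF=G(x,y)G(z,y)-\Delta(y),$$

where

$$G=1+c_2y^2+c_4xy,\qquad\Delta=\kappa y^4+(2c_2-c_4a)y^2+1,\qquad\kappa=c_2^2-c_1c_4 .$$

The roots $y_0$ of $\Delta$ are simple and transcendental. For each root put $z_0=-(1+c_2y_0^2)/(c_4y_0)$.

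A generic level curve $\Gamma\subset\mathbb P^1\times\mathbb P^1$ of $U$ has bidegree $(\nu,\nu)$. It is invariant under the birational involution $\iota:(x,y)\mapsto(z,y)$ defined by $F=0$.

Near $y=y_0$, the map $\iota$ blows up the point $(z_0,y_0)$ and contracts the line $y=y_0$ to that same point. A multiplicity $m$ at this point is thereby changed to $\nu-m$. Hence $\Gamma$ has multiplicity $\nu/2$ there.

Since $c_1\ne0$, the map $\iota$ sends every finite point of the line $y=\infty$ to $(\infty,\infty)$. So $\Gamma$ also passes through $(\infty,\infty)$.

Two generic level curves have intersection number $2\nu^2$. Eight distinct finite points of multiplicity $\nu/2$, together with $(\infty,\infty)$, would exceed this number. We now exhibit eight such points.

- If $\kappa\ne0$, the roots of $\Delta$ are $\pm y_0$ and $\pm1/(\sqrt\kappa\,y_0)$. The four points $(z_0,y_0)$ and their transposes are distinct unless $z_0$ is a root. As $y_0$ is transcendental, that requires $c_2=0$ and $c_1=-c_4$, contradicting $Q(1,1,1)\ne0$.
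- If $\kappa=0$, then $c_2\ne0$ and $\Delta=1-y^2/y_0^2$. The map $\iota$ is a local isomorphism at $(y_0,z_0)$ and sends this point to $(w,z_0)$, where
$$c_4^2w=\frac{c_2^2+c_4^2}{c_2y_0}+c_2^2y_0 .$$
Since $c_2$ and $c_4$ are real and nonzero, $y_0^2$, $z_0^2$ and $w^2$ are distinct. The points $\pm(z_0,y_0)$, $\pm(w,z_0)$ and their transposes are the required eight.

Thus model 2 is the only possibility in this subsection.

### C. Reduction to types I and II

In all remaining cases, the leading coefficient of $F$ in $z$ does not depend on $x$. Moreover, as $x\to\infty$ at fixed $y$, each branch of $z/x$ tends to a nonzero constant independent of $y$.

Write $U=U_1/U_2$ in lowest terms. On the curve $F=0$ with generic $y$, consider

$$\frac{U_1(x,y)}{U_1(z,y)}=\frac{U_2(x,y)}{U_2(z,y)}.$$

This function is finite at finite points, because $U_1$ and $U_2$ have no common zero in $z$. At infinity it tends to a constant independent of $y$. Since $F$ is irreducible, the function is a single constant, and exchanging $x$ and $z$ shows that its square is 1. So $U_1^2$ or $U_2^2$ is a DFI, and we may assume that $U$ is a symmetric even polynomial.

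The equation $U(z,y)=U(x,y)$ has $\nu$ solutions $z=g_\zeta(x)=\zeta x+\dots$, one for each $\zeta$ with $\zeta^\nu=1$. They are Laurent series in $1/x$ over $\mathbb C(y)$ and satisfy $g_\zeta\circ g_{\zeta'}=g_{\zeta\zeta'}$. The roots of $F$ are among them, so these roots have distinct leading coefficients.

**Case $c_6\ne0$.** The leading coefficients form a set $\mathcal S=\{-1,\omega,\omega^{-1}\}$, with $\omega+\omega^{-1}=1-c_5/c_6$ and $\omega\ne\pm1$.

The Galois group of $U(\cdot,y)-C$ over $\mathbb C(y,C)$ contains the regular cyclic group $H=\{g_\zeta\}$. Since $F$ is irreducible, $\mathcal S$ is an orbit of the stabilizer of the root $x$.

We use two theorems of Schur [14], in a way that goes back to Fried [15]. Let a permutation group contain a regular abelian subgroup $H$, and identify the permuted points with $H$. Then:

1. The sums over the orbits of the stabilizer of the identity span a subring of $\mathbb Z[H]$.
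2. For $j$ prime to $|H|$, the map $\zeta\mapsto\zeta^j$ permutes these orbits.

Each such map fixes $-1$, so it preserves $\mathcal S$. Hence $\omega$ has order 3, 4 or 6.

- Order 3 is impossible. The square of $[-1]+[\omega]+[\omega^2]$ has coefficient 0 at $-1$ and coefficient 1 at $\omega$, contradicting statement 1.
- For order 4, $c_5=c_6$, and $(z-x)F=c_6\prod_{\zeta^4=1}(z-g_\zeta(x))$ is invariant under $x\to g_i(x)$. Its coefficient of $z^2$ has degree less than four in $x$, so it is independent of $x$. This gives $c_4=c_3$, which is type I.
- For order 6, $F=c_6\prod_{\zeta^3=-1}(z-g_\zeta(x))$ is invariant under $x\to g_{\omega^2}(x)$. Its coefficient of $z$ is then independent of $x$. This gives $c_4=c_5=0$, which is type II.

**Case $c_5=c_6=0$, $c_3\ne0$.** The leading coefficients are $\omega^{\pm1}$, with $\omega+\omega^{-1}=-c_4/c_3$, and $\omega$ has some order $n\geq3$. The orders 3 and 4 give types I and II. Suppose that $n\ge5$.

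For generic $C$, the roots of $U(\cdot,y)=C$ split into $\nu/n$ cycles of length $n$, in which neighbors are related by $F=0$. The formula for the sum of the two roots of $F$ shows that each cycle has the form

$$x_j=x_c+R_+\omega^j+R_-\omega^{-j},\qquad x_c=-\frac{1+c_2y^2}{(2c_3+c_4)y}.$$

Any three members of a cycle determine $x_c$ and $R_\pm$ linearly, with constant coefficients.

As $y\to0$, at least $n-2$ members of each cycle therefore grow at least like $1/y$. The coefficients of $U$ stay bounded, so its leading coefficient $\ell(y)$ in $x$ vanishes at $y=0$ to order at least $(n-2)\nu/n$.

By symmetry, $y^{-\nu}U(x,y)\to\ell(x)$ as $y\to\infty$. So at least $(n-2)\nu/n$ roots tend to zero in this limit, and some cycle contains three of them. That whole cycle and $x_c$ then tend to zero, which forces $c_2=0$. But then $F(x_0,y,x_1)/y=a+c_1y^2+o(1)$ cannot vanish, a contradiction.

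**Case $c_3=c_4=c_5=c_6=0$.** This is of type I.

We have reduced the problem to type I, and to type II with $(c_3,c_6)\ne(0,0)$. In these cases $U(\cdot,y)$ is constant on the generic fibers of $P$ or of $T^2$. Hence

$$U=\sum_j r_j(y)P^j\qquad\text{or}\qquad U=\sum_jr_j(y)T^{2j}.\tag{12}$$

The $r_j$ have no poles, because $P(\cdot,y)$ or $T(\cdot,y)$ is nonconstant for every $y$.

### D. Singular points of the level curves

Let $\Sigma\subset\mathbb C^2$ be the set of points at which the level curve of $U$ has at least two local branches. We call $(x,y)\in\Sigma$ *unramified* if $P_x(x,y)\ne0$ in type I, or $T_x(x,y)\ne0$ in type II.

**(S1)** The set $\Sigma$ is finite, since $U$ has finitely many critical values and a reduced curve has finitely many singular points. It is invariant under $(x,y)\to(y,x)$ and $(x,y)\to(-x,-y)$.

**(S2)** If $(x,y)\in\Sigma$ is unramified, then $(y,z)\in\Sigma$ for every root $z$ of $P(z,y)=P(x,y)$, or of $T(z,y)=\pm T(x,y)$. We call this a *step* to $z$.

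To see this, note that $(y,P)$ or $(y,T)$ are local coordinates at $(x,y)$. By Eq. (12), the level curve near $(z,y)$ is then the preimage, under a finite map, of a curve with at least two branches.

**(S3)** Consider a periodic static solution along which $F_xF_z\ne0$. If its transfer matrix has determinant 1 and transcendental trace, then its consecutive pairs belong to $\Sigma$. A period up to the sign change $\phi\to-\phi$ is sufficient.

Indeed, the multipliers are not roots of unity. The lowest nonconstant Taylor term of $U$ must then be a power of the product of the two eigencoordinates.

We shall exclude lattices by producing infinitely many points of $\Sigma$. All points involved are algebraic over $K_0(a)$. We choose a transcendental element $\tau$, expand in Puiseux series in $\tau$, and write $|X|=e^{-\operatorname{ord}X}$. The symbols $O$ and $o$ refer to $\tau\to0$, and $X$ is *small* if $|X|<1$. The Newton polygon gives the following fact.

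**(S4)** Let the polynomial $g(X)$ have bounded coefficients, with $g(0)\neq0$. Suppose that its limit at $\tau=0$ has a zero of finite order $m\ge1$ at $X=0$. Then $g$ has a small root with $|X|\ge|g(0)|^{1/m}$.

### E. Lattices of type I

If $c_1=c_3$ we have model 1. Assume from now on that $c_1\ne c_3$.

**1. The case $c_3\ne0$, $c_1\ne-c_3$.** Scale so that $t=-c_1-c_3$. Then $\dots,1,1,-1,-1,\dots$ is a static solution. Its two-step transfer matrix has determinant 1 and trace

$$\frac{4(c_1^2-c_3^2)}{p_+p_-}-2,\qquad p_\pm=s+2c_6+c_2\pm c_3 .$$

Hence $(1,1)\in\Sigma$. This point is unramified, since $P_x(1,1)=2p_+$. We have

$$P(x,1)-P(1,1)=(x^2-1)(c_6x^2+c_3x+c_6+c_2+s).$$

Let $w$ be a root of the last factor. It is transcendental, $(1,w)\in\Sigma$, and

$$P_x(1,w)=(w^2-1)(c_1w+2c_2-2c_6).$$

If this vanishes, then $c_1=0$ and $c_2=c_6$, which is model 3.

Otherwise take $\tau=w-1$, so that $P_x(1,1)=O(\tau)$ and $P_x(-1,1)=4c_3+O(\tau)$. Consider an unramified point $(1+\xi,1+\eta)\in\Sigma$ with $|\xi|<|\eta|$ and $|\tau|\le|\eta|<1$. The point $(1,w)$ is of this kind.

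For small $\zeta$,

$$P(-1+\zeta,1+\eta)-P(1,1+\eta)=4c_3\zeta-4c_1\eta+o(\zeta)+o(\eta),$$

while $P(1+\xi,1+\eta)-P(1,1+\eta)=o(\eta)$. So we can step to $-1+\zeta$ with $\zeta=c_1\eta/c_3+o(\eta)$.

After a sign change, $(-1-\eta,1-\zeta)$ is an unramified point of $\Sigma$, and

$$P(-1-\eta,1-\zeta)-P(1,1-\zeta)=\frac{4(c_1^2-c_3^2)}{c_3}\,\eta+o(\eta).$$

At $\tau=0$, the polynomial $P(1+X,1)-P(1,1)$ has a multiple zero at $X=0$. By (S4) we can step to $1+\eta'$ with $|\eta|^{1/2}\le|\eta'|<1$. Finally,

$$P_x(1-\zeta,1+\eta')=2(c_1+2c_2+c_3)\eta'+o(\eta').$$

If $c_1+2c_2+c_3\ne0$, the new point is of the same kind, with larger $|\eta|$. Iteration then contradicts (S1).

Hence $c_1+2c_2+c_3=0$. Staggering gives $-c_1+2c_2-c_3=0$ as well. These equations imply $c_1=-c_3$, contrary to assumption. Only model 3 remains.

In the other cases, $c_1\neq0$ and $c_3\in\{0,-c_1\}$.

**2. The case $c_6\ne0$.** Divide by $c_6$ and scale so that

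$$P=x^4+\alpha x^3y+\beta x^2y^2+\delta xy(y^2-1)+sx^2 .$$

Here $\alpha,\beta,\delta$ are real, $\delta\ne0$ and $\alpha\in\{0,-\delta\}$. The solution $\dots,0,1,0,-1,\dots$ has two-step determinant 1 and trace

$$\frac{2\delta(\alpha-\delta)}{(s+\beta)(s+2)}-2.$$

Thus $(1,0)\in\Sigma$, and this point is unramified. A step gives $(0,w)\in\Sigma$, where $w^2=-1-s$. We use this point in two limits.

*First limit: $\tau=w$.* Let $(x,y)\in\Sigma$ satisfy $|x|<|y|$ and $|\tau|\le|y|<1$, as $(0,w)$ does. The point is unramified, since $P_x=-\delta y+o(y)$. Also $P(x,y)=o(y)$.

We step to $1+\eta$, where $\eta=(\delta-\alpha)y/2+o(y)$, and find

$$P_x(y,1+\eta)=\big[2(\beta-1)+\delta(\delta-\alpha)\big]y+o(y).$$

Suppose that the bracket is nonzero. Apply (S4) to $[P(y+X,1+\eta)-P(y,1+\eta)]/X$. This gives a step to a small $y'=y+X$ with $|X|\ge|y|$.

The point $(1+\eta,y')$ is unramified, and $P(1+\eta,y')=(\alpha-\delta)X+o(X)$. The limit of $P(Y,0)$ is $Y^4-Y^2$, which has a double zero at $Y=0$. So (S4) gives a step to a small $y''$ with $|y''|\ge|X|^{1/2}$.

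The point $(y',y'')$ is of the original kind, with $|y''|>|y|$. Iteration contradicts (S1). Therefore

$$\beta=1+\delta(\alpha-\delta)/2<1 .\tag{13}$$

*Second limit: $\tau=w-1$.* Let $(x,1+\eta)\in\Sigma$ satisfy $|x|<|\eta|<1$, with either $\eta=\tau$ or $|\eta|>|\tau|$. Again $(0,w)$ qualifies. The point is unramified, since $P_x=2\delta\eta+o(\eta)$.

We step to the other small root, $y=2\delta\eta/(2-\beta)+o(\eta)$, and find

$$P_x(1+\eta,y)=-4\tau+(8+2\gamma)\eta+o(\eta),\qquad\gamma=\frac{\delta(3\alpha-\delta)}{2-\beta}.$$

This is nonzero if $\gamma\notin\{-2,-4\}$. Next,

$$P(-1,y)-P(1+\eta,y)=2(\delta-\alpha)y+o(\eta),$$

and $-1$ is a double critical-value root: at $\tau=0$, $P(x,0)-P(1,0)=(x^2-1)^2$. So (S4) gives a step to $-1-\eta'$ with $|\eta|^{1/2}\le|\eta'|<1$. The point $(-y,1+\eta')$ is of the original kind, and iteration contradicts (S1). Hence $\gamma\in\{-2,-4\}$.

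By Eq. (13), $\gamma=-2\delta^2/(2+\delta^2)$ if $\alpha=0$, and $\gamma=-4\delta^2/(1+\delta^2)$ if $\alpha=-\delta$. The only possibility is $\alpha=-\delta=\pm1$ and $\beta=0$. These are models 4 and 5.

**3. The case $c_6=0$.** Let $D$ be the total degree of $U$. By Eq. (12), its top homogeneous part is $y^Df(x/y)$, where

$$f=\Phi(p),\qquad p(r)=c_3r^3+c_2r^2+c_1r,$$

and $\Phi$ is a polynomial of degree $m\le D/4$. Symmetry gives $f(r)=r^Df(1/r)$. Thus $m\ge1$, and $f$ vanishes at $r=0$ to order $D-m\deg p$.

This order is at most $m$, because $c_1\ne0$. Hence $\deg p=3$, $D=4m$ and $f\propto p^m$. So $c_3=-c_1$, and the symmetry of $f$ forces $c_2=0$. We may now take

$$P=xy(x^2-y^2)+sx^2+txy,$$

with $U$ monic in $P$.

Let $\Pi$ be the set of finite limits of $P(x,y)/y^2$ along the branches of $U=0$ on which $y\to\infty$. This set is finite.

It is also nonempty. As $y\to0$, the roots $P$ of $U=0$ stay bounded, so there is a branch with $x\sim-s/y$. Its transpose shows that $s\in\Pi$.

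Now let $q\in\Pi$. The equation $P(z,y)=P(x,y)$ has roots $z=\pm y+k_\pm/y+o(1/y)$, where $2k_\pm+s\pm t=q$. Along them $U(y,z)=0$ and $P(y,z)/z^2\to2(s\pm t)-q$.

So $\Pi$ is invariant under two reflections, whose product is a shift by $4t\ne0$. This is impossible for a finite nonempty set.

### F. Lattices of type II

Put $\sigma=c_6+c_3+c_2+d=Q(1,1,1)/2$.

**1. A condition from the vacuum.** We claim that

$$\sigma\ne0\quad\Longrightarrow\quad c_2=c_3=c_6\ \text{ or }\ c_2=-c_3 .\tag{14}$$

Scale so that $s+b=-\sigma$. The constant solution $1$ has determinant 1 and trace $2-4\sigma/T_x(1,1)$. So $(1,1)$ is an unramified point of $\Sigma$. We have

$$T(x,1)=(x-1)\big[c_6x^2+(c_6+c_3)x+c_6+c_3+c_2+s\big].$$

For a root $w$ of the bracket, $(1,w)\in\Sigma$ and

$$T_x(1,w)=(w-1)\big[(c_2-c_6)w+c_3+c_2-2c_6\big].$$

This vanishes only if $c_2=c_3=c_6$.

Otherwise take $\tau=w-1$, so that $T_x(1,1)=O(\tau)$. Let $(1+\xi,1+\eta)\in\Sigma$ be unramified, with $|\xi|<|\eta|$ and $|\tau|\le|\eta|<1$, as $(1,w)$ is. Then $T(1+\xi,1+\eta)=2\sigma\eta+o(\eta)$.

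By (S4), the equation $T(1+\eta',1+\eta)=-T(1+\xi,1+\eta)$ has a small root with $|\eta'|\ge|\eta|^{1/2}$. At the new point,

$$T_x(1+\eta,1+\eta')=2(c_2+c_3)\eta'+o(\eta').$$

Unless $c_2=-c_3$, iteration contradicts (S1). This proves Eq. (14).

**2. The case $c_6=0$.** Here $c_3\ne0$, so Eq. (14) gives $c_2=-c_3$.

As in Sec. IV E 3, the top part of $U$ is $y^Df(x/y)$. Now $f=\Phi(p^2)$, with $p=c_3r^2+c_2r+d$ and $1\le m=\deg\Phi\le D/6$. By symmetry, $f$ vanishes at $0$ to order $D-4m\ge2m$. This requires $(p^2)'(0)=2c_2d=0$, so $d=0$.

The staggered lattice then has $\sigma=-2c_3\ne0$ and violates Eq. (14). The case is excluded.

**3. The case $c_6\neq0$.** Normalize $c_6=s=1$. The zero solution has determinant 1 and trace $-a$, so $(0,0)\in\Sigma$. A step gives $(0,i)\in\Sigma$, where $T_x(0,i)=1-c_2$.

Suppose that $c_2\ne1$, and take $\tau=1/b$. Let $(x,y)\in\Sigma$ be unramified, with $|x|<|y|$ and $1\le|y|<|b|^{1/2}$. The roots of $T(z,y)=-T(x,y)$ satisfy $|z|=|by|^{1/3}$, so $|y|<|z|<|b|^{1/2}$.

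Moreover, $T_x(y,z)=1+3y^2+2c_3yz+c_2z^2$ is nonzero. Its last nonzero term dominates, except when $c_2=c_3=0$ and $y=i$, where its value is $-2$. Iteration from $(0,i)$ contradicts (S1).

Thus $c_2=1$, and Eq. (14) gives $c_3=\pm1$. Up to staggering, we may take $c_3=1$.

It remains to show that $d\in\{0,1\}$. Suppose not, and scale so that

$$T=x(x^2+xy+y^2+s)+dy(y^2-1).$$

The solution $\dots,0,1,0,-1,\dots$ has two-step determinant 1 and trace $8d(1-d)/[(s+1)(s+3)]-2$. So $(0,1)$ is an unramified point of $\Sigma$.

Let $w^2+w+1+s=0$. A step gives $(1,w)\in\Sigma$, where $T_x=2+w\neq0$. Since

$$T(x,w)-T(1,w)=x(x-1)(x+1+w),$$

another step and a sign change give $(-w,1+w)\in\Sigma$. At this point $T_x=w^2-w\ne0$.

Take $\tau=w$. Let $(x,1+\eta)\in\Sigma$ be unramified, with $|x|\le|\eta|$ and $|\tau|\le|\eta|<1$, as $(-w,1+w)$ is. Then $T(x,1+\eta)=2d\eta+o(\eta)$.

The limit of $T(X,1)$ is $X^3+X^2$. By (S4), a step reversing the sign of $T$ leads to a small $\xi$ with $|\xi|\ge|\eta|^{1/2}$.

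The point $(1+\eta,\xi)$ is unramified, and $T(1+\eta,\xi)=(1-d)\xi+o(\xi)$. A second step reversing the sign of $T$ leads to $1+\eta'$, with $\eta'=(d-1)\xi+o(\xi)$. Finally,

$$T_x(\xi,1+\eta')=2d\xi+o(\xi)\ne0 .$$

The point $(\xi,1+\eta')$ is of the same kind, with $|\eta'|>|\eta|$. Iteration contradicts (S1).

We conclude that $(c_6,c_3,c_2,d)$ is proportional to one of

$$(1,1,1,1),\quad(1,1,1,0),\quad(1,-1,1,0),\quad(1,-1,1,-1).$$

The last has $\sigma=0$ and violates Eq. (2). The others are models 6, 7 and 8. This completes the proof of the Theorem. ∎

## V. EXACT STATIC SOLUTIONS

We return to the original variables and consider models 3–8. For models 4 and 5, divide $U$ by $2\hat P(0,0)$, which is of order $1/\Lambda$. Equations (8)–(11) then give

$$U(y,z)-U(x,y)=(z-x)\,M\,F(x,y,z),\tag{15}$$

where $M$ is a polynomial whose coefficients are analytic in $\Lambda$ near $0$, and $M=1+O(\Lambda)$. These lattices therefore have the form considered in Ref. [5], with multiplier $1/M$.

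Every static solution satisfies $U(\phi_{n-1},\phi_n)=C$ for some constant $C$. Conversely, a sequence on such a level curve is a static solution if $\phi_{n+1}\ne\phi_{n-1}$ and $M\ne0$ along it. The second condition holds on any given bounded set when $h$ is small.

Put $v=(x+y)/2$ and $u=(y-x)/h$. Equation (15) determines $U$ up to a constant. It shows that $U=(x-y)^2+O(\Lambda)$ up to that constant, and that $dU(v,v)/dv=2\Lambda Mv(1-v^2)$. Since $U$ is symmetric and even,

$$U(x,y)-U(1,1)=h^2\big[u^2e(u,v)-\lambda(1-v^2)^2g(v)\big].\tag{16}$$

Here $e=1+O(h^2)$ and $g=\tfrac12+O(h^2)$, uniformly with their derivatives on compact sets. Thus $U$ does discretize the continuum first integral $\phi_x^2-\tfrac\lambda2(1-\phi^2)^2$.

Now let $\lambda=1$, and let $h$ be small. By the implicit function theorem, the level curve through $(1,1)$ contains an analytic arc

$$u=(1-v^2)k(v),\qquad k=2^{-1/2}+O(h^2),\qquad |v|\le1.$$

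Both $x=v-hu/2$ and $y=v+hu/2$ increase along this arc. It is therefore the graph $y=f(x)$ of an increasing analytic diffeomorphism of $[-1,1]$. We have $f(x)>x$ in the interior, and $f'(1)<1<f'(-1)$.

For every $\phi_0\in(-1,1)$, the sequence $\phi_n=f^n(\phi_0)$ is strictly increasing and tends exponentially to $\pm1$ as $n\to\pm\infty$. By Eq. (15), it is an exact static kink. As $\phi_0$ is arbitrary, the lattice is PNb-free in the sense of Ref. [5].

## VI. LINEAR STABILITY

Linearization about one of these kinks gives $\ddot\chi=-L\chi$, with

$$(L\chi)_n=-h^{-2}\,(p_n\chi_{n-1}+r_n\chi_n+q_n\chi_{n+1}).$$

The coefficients $p_n,r_n,q_n$ are $F_x,F_y,F_z$ evaluated on the kink. For small $h$, both $p_n$ and $q_n$ are positive.

Define weights by $w_0=1$ and $w_{n+1}p_{n+1}=w_nq_n$. The ratio $q_n/p_{n+1}$ tends exponentially to 1 at both ends of the lattice. So the weights are bounded above and below by positive constants, and $L$ is self-adjoint in the equivalent norm $\sum_n w_n|\chi_n|^2$.

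The translational mode $\psi_n=\partial\phi_n/\partial\phi_0$ is positive, decays exponentially, and satisfies $L\psi=0$. For finitely supported real $\chi$, summation by parts gives the standard ground-state identity

$$\sum_nw_n\chi_n(L\chi)_n=\frac1{h^2}\sum_nw_nq_n\psi_n\psi_{n+1}\left(\frac{\chi_{n+1}}{\psi_{n+1}}-\frac{\chi_n}{\psi_n}\right)^2\ge0 .$$

Hence the spectrum of $L$ is real and nonnegative. The kinks of models 3–8 are spectrally stable at every position, and each has a zero-frequency mode.

## VII. CONCLUSIONS

We have found all cubic nearest-neighbor φ⁴ lattices with constant coefficients that possess a rational DFI for generic spacing. Besides the two known families, there is one further one-parameter family and there are five isolated models. Although no degree bound was assumed, degree eight always suffices. No Hamiltonian cubic lattice is among them.

The classification concerns lattices with a free integration constant. It does not settle the question of Ref. [3] about lattices in which only the kink can be placed freely. It also leaves open the classification for $h$-dependent coefficients, where Sec. III gives two further examples, and the stability of the kinks at large spacing.

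## References

[1] J. M. Speight and R. S. Ward, Nonlinearity **7**, 475 (1994); J. M. Speight, Nonlinearity **10**, 1615 (1997); **12**, 1373 (1999).

[2] P. G. Kevrekidis, Physica D **183**, 68 (2003).

[3] I. V. Barashenkov, O. F. Oxtoby, and D. E. Pelinovsky, Phys. Rev. E **72**, 035602(R) (2005).

[4] S. V. Dmitriev, P. G. Kevrekidis, and N. Yoshikawa, J. Phys. A **38**, 7617 (2005).

[5] S. V. Dmitriev, P. G. Kevrekidis, N. Yoshikawa, and D. J. Frantzeskakis, Phys. Rev. E **74**, 046609 (2006).

[6] S. V. Dmitriev, P. G. Kevrekidis, A. Khare, and A. Saxena, J. Phys. A **40**, 6267 (2007).

[7] A. Khare, S. V. Dmitriev, and A. Saxena, J. Phys. A **42**, 145204 (2009); arXiv:0710.1460.

[8] S. V. Dmitriev and P. G. Kevrekidis, arXiv:1810.10779.

[9] G. R. W. Quispel, J. A. G. Roberts, and C. J. Thompson, Physica D **34**, 183 (1989).

[10] Yu. B. Suris, Funct. Anal. Appl. **23**, 74 (1989).

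[11] R. A. LaBudde and D. Greenspan, J. Comput. Phys. **15**, 134 (1974).

[12] H. Davenport, D. J. Lewis, and A. Schinzel, Quart. J. Math. **12**, 304 (1961).

[13] J. H. Silverman, *The Arithmetic of Elliptic Curves* (Springer, 1986), Proposition VII.3.1.

[14] H. Wielandt, *Finite Permutation Groups* (Academic Press, 1964), Theorems 23.9 and 24.1.

[15] M. Fried, Michigan Math. J. **17**, 41 (1970).
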